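# Large sample asymptotics for Gibbs-type processes over Donsker classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Bernstein–von Mises theorem for the two-parameter Poisson–Dirichlet process to every Gibbs-type prior. For an arbitrary true distribution, the posterior is asymptotically Gaussian once a single variable, the mass of the unobserved atoms, is held fixed. The approximation holds over any class that is Donsker for the true distribution and for the base measure, and it is uniform in the prior. For a family containing the two-parameter and normalized generalized gamma processes of positive index, we find necessary and sufficient conditions on the class for a Gaussian limit whenever the true distribution is not discrete. For discrete distributions we determine exactly when consistency, and the classical Bernstein–von Mises theorem, hold for all stable Poisson–Kingman priors of a given index. The main tool is a moment identity common to all Gibbs-type priors.

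*AMS subject classifications:* Primary 62G20; secondary 62F15, 60F17.

*Keywords and phrases:* Bernstein–von Mises theorem, Donsker class, Gibbs-type prior, missing mass, Pitman–Yor process, posterior consistency.

## Contents

1. Introduction
2. Consistency
3. Bernstein–von Mises theorems over Donsker classes
4. Asymptotic behavior of the unobserved atoms

## 1. Introduction

Let $H$ be a non-atomic probability measure on a Polish space $I$, and consider a random probability measure

$$P=\sum_{i}p_i\delta_{Z_i},\tag{1.1}$$

whose locations $Z_i$ are i.i.d. $H$ and independent of the weights. The ties in a sample $X_1,\dots,X_n$ from $P$ partition $\{1,\dots,n\}$. Following Gnedin and Pitman [7], we say that $P$ is of *Gibbs type with index* $\alpha\in(-\infty,1)$ if each partition with block sizes $e_1,\dots,e_k$ has probability

$$V_{n,k}\prod_{j=1}^k(1-\alpha)_{e_j-1},\tag{1.2}$$

where $(a)_q=a(a+1)\cdots(a+q-1)$. We assume that all $V_{n,k}$, $1\le k\le n$, are positive, so that every pattern of ties can occur. The two-parameter Poisson–Dirichlet, or Pitman–Yor, process $P_{\alpha,\theta}$ has $V_{n,k}=\prod_{i=1}^{k-1}(\theta+i\alpha)/(\theta+1)_{n-1}$. Other examples are normalized generalized gamma processes, Dirichlet processes with a random precision, and mixtures of finite symmetric Dirichlet laws; see [3].

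Let $Y_1,\dots,Y_k$ be the $k=K_n$ distinct observations, let $e_j$ be their multiplicities, and put

$$\beta=1-\alpha,\qquad m=n-\alpha k,\qquad \tilde F_n=\frac1m\sum_{j=1}^k(e_j-\alpha)\delta_{Y_j}.$$

We use the standard version of the posterior [15], which conditions the weights on the observed partition and attaches the $Y_j$ to the sampled weights. It is the law of

$$P^{(n)}=\sum_i w_i\delta_{Z_i}+(1-R_n)D_n,\qquad R_n=\sum_iw_i,\qquad D_n=\sum_{j=1}^k\Delta_j\delta_{Y_j}.\tag{1.3}$$

Here $w=(w_i)$ lists the unsampled weights in decreasing order, $\Delta$ is Dirichlet$(e_1-\alpha,\dots,e_k-\alpha)$, the $Z_i$ are i.i.d. $H$, and these three objects are independent (see [10] and Lemma 2.1). We call $R_n$ the *missing mass*. Writing $E_n$ and $\Pr_n$ for posterior expectation and probability, the prediction rule is

$$E_nP^{(n)}=(E_nR_n)H+(1-E_nR_n)\tilde F_n,\qquad E_nR_n=V_{n+1,k+1}/V_{n,k}.$$

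Suppose now that the data are i.i.d. $P_0$. Let $P_c$ be the non-atomic part of $P_0$, let $\lambda=P_c(I)$, and define

$$Q_\alpha=\frac{P_0-\alpha P_c}{1-\alpha\lambda},\qquad \kappa_n=E_{P_0}K_n .$$

James [9, Theorem 3.1] obtained a Gaussian limit for the centered posterior of $P_{\alpha,\theta}$, extending Lo's theorem [14] for the Dirichlet process. He assumed that $P_0$ is non-atomic and that the index class $\mathcal F$ is a Vapnik–Chervonenkis graph class with square integrable envelope. Franssen and van der Vaart [5, Theorem 1] allowed any $P_0$, and any $P_0$-Donsker class over which i.i.d. copies of $P_{\alpha,\alpha}$ satisfy the central limit theorem. They gave entropy conditions that suffice for the last requirement. Zhang and Hu [19] proved a corresponding theorem for the normalized generalized gamma process. Each of these results rests on an explicit description of the weights $w_i$ for the prior at hand.

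Our main result, Theorem 3.1, needs no such description. For every Gibbs-type prior and every $P_0$, it shows that, given $R_n=r$, the process $\sqrt n\,(P^{(n)}-rH-(1-r)\tilde F_n)$ is close in law to

$$\mathbb B_{\alpha,r}=\frac{(1-r)\,\mathbb G_{Q_\alpha}+\sqrt{(1-\alpha)r(1-r)}\;\mathbb G_H}{\sqrt{1-\alpha\lambda}},\tag{1.4}$$

where $\mathbb G_{Q_\alpha}$ and $\mathbb G_H$ are independent Brownian bridges. The class need only be Donsker for $P_0$ and for $H$. The error is uniform over all arrays $(V_{n,k})$, so the prior may also be chosen from the data. At scale $n^{-1/2}$, the array therefore affects the posterior only through the law of $R_n$.

Theorem 3.2 deduces a Gaussian limit for an infinite-dimensional family of priors that includes those of [5, 9, 19]. It also proves a converse: when $\alpha\lambda>0$, our conditions on $\mathcal F$ are necessary, both for convergence in probability and for almost sure convergence. Theorem 4.2 shows that the central limit hypothesis of [5] is equivalent to the $H$-Donsker property. It also gives the exact range of validity of the large $\theta$ limit theorems in [9].

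The law of $R_n$ cannot be removed from the general statement, even when $P_0$ is discrete. Consistency of species sampling and Gibbs-type priors was studied by Jang, Lee and Lee [11] and by De Blasi, Lijoi and Prünster [4]. The latter authors work under a convergence hypothesis on $E_nR_n$, and find that consistency at discrete distributions is the rule. For $0<\alpha<1$ and discrete $P_0$, we show that all stable Poisson–Kingman priors of index $\alpha$ are consistent in probability if and only if $\kappa_n\log n=o(n)$. They all satisfy the classical Bernstein–von Mises theorem if and only if $\alpha<1/2$ and $\kappa_n\log n=o(\sqrt n)$. The idea of producing inconsistency by mixing priors goes back to Freedman and Diaconis [6], who mixed Dirichlet priors.

## 2. Consistency

We first reduce consistency to a question about $R_n$. For positive integers $a=(a_1,\dots,a_l)$, let

$$S_a=\sum_{i_1,\dots,i_l\text{ distinct}}w_{i_1}^{a_1}\cdots w_{i_l}^{a_l},\qquad |a|=a_1+\dots+a_l,$$

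with $S_a=1$ if $l=0$. In particular $S_1=R_n$. The next lemma is a form of the known conditional Gibbs structure [1, 10, 13].

**Lemma 2.1.** *The representation (1.3) holds, and for every integer $q\ge0$,*

$$E_n[(1-R_n)^qS_a]=(m)_q\,\frac{V_{n+q+|a|,\,k+l}}{V_{n,k}}\prod_{s=1}^l(\beta)_{a_s-1}.\tag{2.1}$$

*Proof.* The partition is independent of the locations in (1.1), so the unsampled locations remain i.i.d. $H$ and independent of the weights. Let $\tilde p_j$ be the weight of $Y_j$, and let $b_1,\dots,b_k\ge0$ be integers with sum $q$. Then $E_n[S_a\prod_j\tilde p_j^{b_j}]$ is the conditional probability of one specified extension of the partition, in which block $j$ gains $b_j$ elements and new blocks of sizes $a_1,\dots,a_l$ appear. By (1.2) it equals

$$\frac{V_{n+q+|a|,\,k+l}}{V_{n,k}}\prod_j(e_j-\alpha)_{b_j}\prod_s(\beta)_{a_s-1}.$$

Summing over $(b_j)$ with multinomial coefficients gives (2.1).

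The Dirichlet moments are $E\prod_j\Delta_j^{b_j}=\prod_j(e_j-\alpha)_{b_j}/(m)_q$. Hence the expectations just computed are unchanged if $\tilde p$ is replaced by $(1-R_n)\Delta$, with $\Delta$ independent of $w$. Products of power sums of $w$ are linear combinations of the $S_a$, and the power sums determine $w$. All variables are bounded, so the two joint laws agree. □

The following law of large numbers is also known; compare [5].

**Lemma 2.2.** *If $P_0|f|<\infty$, then $n^{-1}\sum_jf(Y_j)\to P_cf$ almost surely. Consequently $K_n/n\to\lambda$ and $\tilde F_nf\to Q_\alpha f$ almost surely, the latter uniformly for $\alpha$ in compact subsets of $(-\infty,1)$.*

*Proof.* Let $B$ be the set of atoms of $P_0$. Observations outside $B$ are distinct, and their contribution tends to $P_cf$. For any finite $B'\subset B$, the absolute contribution of $B$ has upper limit at most $P_0(|f|1_{B\setminus B'})$, which can be made arbitrarily small. Finally, $m\tilde F_n=\sum_i\delta_{X_i}-\alpha\sum_j\delta_{Y_j}$. □

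By (2.1), $mE_nS_2=\beta E_n[R_n(1-R_n)]$. Hence, for $|f|\le1$,

$$E_n\big(P^{(n)}f-R_nHf-(1-R_n)\tilde F_nf\big)^2\le E_nS_2+\frac1{m+1}\le\frac{1+\beta}{m}.\tag{2.2}$$

Thus the posterior always concentrates near the segment joining $H$ to $Q_\alpha$.

To locate it on this segment, let $0<\alpha<1$ and let $\varphi$ be the density with Laplace transform $e^{-u^\alpha}$. The *stable Poisson–Kingman* prior $\mathrm{PK}(\alpha,\gamma)$ takes as weights the normalized jumps of an $\alpha$-stable subordinator on $[0,1]$, conditioned on their sum $T=t$, with $t$ drawn from a law $\gamma$ on $(0,\infty)$. These are exactly the Gibbs-type priors of index $\alpha$ that have infinitely many atoms almost surely [7, 16].

Given $T=t$, the $k$th factorial moment density of the jumps is

$$\frac{\varphi(t-x_1-\dots-x_k)}{\varphi(t)}\prod_{j=1}^k\frac{\alpha x_j^{-1-\alpha}}{\Gamma(\beta)};$$

see [16]. Multiply by $\prod_j(x_j/t)^{e_j}$ and integrate over $\sum_jx_j=(1-r)t$. This gives the posterior law of $(T,R_n)$ as

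$$\frac{\alpha^k}{\Gamma(m)V_{n,k}}\,\ell_n(t,r)\,dr\,\gamma(dt),\qquad \ell_n(t,r)=t^{-\alpha k}(1-r)^{m-1}\frac{\varphi(rt)}{\varphi(t)}.\tag{2.3}$$

Put $\ell_n(t)=\int_0^1\ell_n(t,r)\,dr$. We recall from [20] that $\varphi$ is positive, continuous and bounded on $(0,\infty)$, and that $s^{1+\alpha}\varphi(s)$ has a finite positive limit at infinity. Moreover, with $\varkappa=\alpha/(1-\alpha)$, there are positive constants $c_1,c_2,s_0$ such that

$$\exp(-c_2s^{-\varkappa})\le\varphi(s)\le\exp(-c_1s^{-\varkappa}),\qquad 0<s\le s_0.\tag{2.4}$$

In the next statement, probability refers to the joint law of the data and the posterior draw.

**Proposition 2.1.** *Let $0<\alpha<1$ and $0\le\tau<1$. Then $n^\tau R_n\to0$ in probability for every prior $\mathrm{PK}(\alpha,\gamma)$ if and only if $\tau<1-\alpha$ and $\kappa_n\log n=o(n^{1-\tau})$.*

*Proof.* Throughout, $n$ is large, so that $1\le m\le n$.

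*Sufficiency.* Here $C$ denotes constants depending on $\alpha$ and $\gamma$. Write $m=(n-k)+k\beta$, and use that (2.3) has total mass one when the sample size is $k$. Since $V_{k,k}\le1$, for $0<\rho<1$ we get

$$\iint_{r>\rho}\ell_n(t,r)\,dr\,\gamma(dt)\le e^{-\rho(n-k)}\alpha^{-k}\Gamma(k\beta)V_{k,k}\le e^{-\rho n+Ck\log n}.$$

For a lower bound on the full integral, restrict $t$ to a compact interval in $(0,\infty)$ of positive $\gamma$-measure, and $r$ to $[n^{\alpha-1},2n^{\alpha-1}]$. By (2.4), $\int\ell_n\,d\gamma\ge e^{-C(k+n^\alpha)}$. Therefore

$$\Pr\nolimits_n(R_n>\rho)\le\exp\{-\rho n+C(K_n\log n+n^\alpha)\}.$$

Take $\rho=\epsilon n^{-\tau}$ and apply Markov's inequality to $K_n$.

*Necessity.* Fix $0<\epsilon\le1/4$, let $\rho=\epsilon n^{-\tau}$, and define $t_n$ by $(\rho t_n)^{-\varkappa}=n\rho$. Equivalently, $t_n^{-\alpha}=\epsilon n^{1-\alpha-\tau}$. For $t\le t_n$ put $u=(\rho t)^{-\varkappa}\ge n\rho$. Let $c_3=c_2+5$, and define $\eta\in(0,1)$ by $c_1\eta^{-\varkappa}=c_3+1$. By (2.4), for large $n$ and all $t\le t_n$,

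$$\int_\rho^{2\rho}(1-r)^{m-1}\varphi(rt)\,dr\ge\rho e^{-4n\rho-c_2u}\ge e^{-c_3u}.\tag{2.5}$$

The same integral over $(0,\eta\rho)$ is at most $e^{-(c_3+1)u}$. Thus

$$\Pr\nolimits_n(R_n\le\eta\rho\mid T=t)\le e^{-n\rho},\qquad t\le t_n.\tag{2.6}$$

If $\tau=1-\alpha$, then $t_n$ is a constant, and the point mass at that constant is a counterexample. It is also a counterexample for every larger $\tau$.

Suppose next that $\tau<1-\alpha$ and that $\kappa_n\log n\ge2cn^{1-\tau}$ along a subsequence, for some $c>0$. The Efron–Stein inequality gives $\operatorname{Var}K_n\le\kappa_n$. So the events $B_n=\{K_n\log n\ge cn^{1-\tau}\}$ have probability tending to one along the subsequence. Choose $\epsilon$ with $c_3\epsilon/c<1-\alpha-\tau$. By (2.5) there is $\delta>0$ such that, on $B_n$ and for large $n$,

$$\ell_n(t_n)\ge\|\varphi\|_\infty^{-1}(\epsilon n^{1-\alpha-\tau})^k\exp(-c_3\epsilon n^{1-\tau})\ge n^{\delta k}.$$

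On the other hand, $\ell_n(t)\le C(t)^k$ for each fixed $t$. Choose large $n_1<n_2<\cdots$ in the subsequence with $n_j^\delta\ge j2^j\max_{i<j}C(t_{n_i})$, and let

$$\gamma=\sum_{j\ge1}2^{-j}\delta_{t_{n_j}}.$$

The $t_{n_j}$ decrease, so $\Pr_{n_j}(T>t_{n_j})\le1/j$ on $B_{n_j}$. By (2.6), $n_j^\tau R_{n_j}>\eta\epsilon$ with probability tending to one. □

**Proposition 2.2.** *Let $P_0$ be discrete and $0<\alpha<1$. Every prior $\mathrm{PK}(\alpha,\gamma)$ is weakly consistent at $P_0$, in probability, if and only if $\kappa_n\log n=o(n)$.*

*Proof.* Here $Q_\alpha=P_0\ne H$. By (2.2) and Lemma 2.2, consistency is equivalent to $R_n\to0$ in probability. Apply Proposition 2.1 with $\tau=0$. □

If $P_0$ has masses $q_j$, then $\kappa_n/n$ is of the order $\sum_j\min(q_j,1/n)$. By dominated convergence the condition holds whenever $P_0$ has finite entropy. It fails for $q_j\propto1/(j\log^2j)$, $j\ge2$.

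### 2.1. A limit law for the missing mass

Call a prior *regular* if it is a Dirichlet process, or if it is $\mathrm{PK}(\alpha,\gamma)$ with $\gamma(dt)=h(t)\varphi(t)\,dt$, where $h$ is positive, continuously differentiable and satisfies

$$-C(1+t)\le\frac{th'(t)}{h(t)}\le C,\qquad t>0,\tag{2.7}$$

for some constant $C$. The two-parameter process has $h(t)\propto t^{-\theta}$, and the normalized generalized gamma process has $h(t)\propto e^{-bt}$. Both are regular.

**Proposition 2.3.** *For a regular prior and any $P_0$, the posterior law of $\sqrt n(R_n-\alpha K_n/n)$ converges weakly to $N(0,\alpha\lambda(1-\alpha\lambda))$, almost surely.*

*Proof.* For the Dirichlet process, $R_n$ is beta$(\theta,n)$ and the claim is clear. Otherwise fix data with $k/n\to\lambda$, and take $C\ge2$ in (2.7). Let $B(c)$ be beta$(\alpha k+c,m)$, with $B(c)=0$ if $\alpha k+c\le0$. The normal approximation to the beta law, or Chebyshev's inequality when $\lambda=0$, gives

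$$\sqrt n\,(B(c_n)-\alpha k/n)\rightsquigarrow N\big(c(1-\alpha\lambda),\,\alpha\lambda(1-\alpha\lambda)\big)\quad\text{if }c_n/\sqrt n\to c\ge0.\tag{2.8}$$

By (2.3), the density of $R_n$ given $R_nT=s$ is proportional to $r^{\alpha k-1}(1-r)^{m-1}h(s/r)$; compare [1]. By (2.7), $r^Ch(s/r)$ is nondecreasing in $r$. Hence $R_n$ is stochastically larger than $B(-C)$.

For the opposite bound, fix $\epsilon>0$ and put $\rho=\epsilon/\sqrt n$ and $c_n=C(1+\epsilon\sqrt n)$. The ratio $\varphi(s)/\varphi(s/2)$ is at most some $C_\epsilon$ for $s\ge\epsilon^2$, and $1-r\le(1-r/2)^2$. So $\ell_n(t,r)\le C_\epsilon e^{-(m-1)\rho/2}\ell_n(t,r/2)$ whenever $r>\rho$ and $rt>\epsilon^2$. Integration gives

$$\Pr\nolimits_n(R_n>\rho,\ R_nT>\epsilon^2)\le2C_\epsilon e^{-(m-1)\rho/2}\to0.$$

For $s\le\epsilon^2$, (2.7) shows that $r^{-c_n}h(s/r)$ is nonincreasing on $r\ge\rho$. Comparing the laws conditioned on $(\rho,1)$, we obtain, uniformly in $x$,

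$$\Pr\nolimits_n(R_n>x)\le\frac{\Pr(B(c_n)>x)}{\Pr(B(c_n)>\rho)}+o(1).$$

For $x<\rho$ this bound is trivial. The mean of $B(c_n)$ is at least $(2-o(1))\rho$, and its variance divided by its squared mean is at most $1/c_n$. So the denominator tends to one. Apply (2.8) to both bounds and let $\epsilon\downarrow0$. □

## 3. Bernstein–von Mises theorems over Donsker classes

Let $\mathcal F$ be a class of measurable functions, square integrable under $P_0$ and $H$. To avoid questions of measurability we take $\mathcal F$ countable; pointwise measurable classes reduce to this case in the usual way. Write $\|z\|=\sup_{f\in\mathcal F}|z(f)|$ and $F(x)=\|\delta_x-P_0\|$. For a probability measure $\mu$, let $\mathbb G_\mu$ be the centered Gaussian process with covariance $\mu(fg)-\mu f\,\mu g$. Let $\mathbb G_{l,\mu}$ be the empirical process of $l$ observations from $\mu$.

We compare the laws of two processes by

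$$d(U,U')=\sup_\psi|E\psi(U)-E\psi(U')|,$$

where $\psi:\mathbb R^{\mathcal F}\to[0,1]$ ranges over measurable maps with $|\psi(z)-\psi(z')|\le\|z-z'\|$. This distance is translation invariant, convex in the pair of laws, and subadditive over independent summands. We write $U_n\rightsquigarrow U$ if $U$ is tight in $\ell^\infty(\mathcal F)$ and $d(U_n,U)\to0$. For posterior processes $d$ is computed given the data, and it may tend to zero in probability or almost surely. Where needed, integrals and probabilities are outer ones.

A finite partition $\mathcal F=\bigcup_l\mathcal F_l$ defines the *oscillation*

$$\omega(z)=\max_l\sup_{f,g\in\mathcal F_l}|z(f)-z(g)|.$$

If $z^\omega$ denotes the vector of values of $z$ at one chosen point of each cell, then

$$d(U,U')\le E\omega(U)+E\omega(U')+d(U^\omega,U'^\omega).\tag{3.1}$$

A sequence $U_n$ is *asymptotically equicontinuous* if for each $\epsilon>0$ there is an $\omega$ with $\limsup_n\Pr(\omega(U_n)>\epsilon)<\epsilon$. Together with convergence of the finite-dimensional laws, this is equivalent to $U_n\rightsquigarrow U$, and to weak convergence in $\ell^\infty(\mathcal F)$ to a tight limit [18, Section 1.5]. We use four further standard facts.

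**(F1)** If $\mathcal F$ is $\mu$-Donsker, then $\int\|\delta_x-\mu\|\,\mu(dx)<\infty$, and for each $\epsilon>0$ there is an $\omega$ with $E\omega(\mathbb G_\mu)<\epsilon$ and $\limsup_lE\omega(\mathbb G_{l,\mu})<\epsilon$ [18, Section 2.3].

**(F2)** Let $\mathcal F$ be $P_0$-Donsker, and let $\xi_i$ be i.i.d. gamma$(c)$ variables independent of the data. Given the data,
$$\mathbb M_n=n^{-1/2}\sum_{i\le n}(\xi_i-c)(\delta_{X_i}-P_0)\rightsquigarrow\sqrt c\,\mathbb G_{P_0}$$
in probability, and almost surely if $P_0F^2<\infty$ [18, Theorems 2.9.6 and 2.9.7].

**(F3)** If a random vector $\xi$ has a log-concave density, $N$ is a seminorm and $\Pr(N(\xi)>x)\le1/3$, then $EN(\xi)\le Cx$ for a universal $C$. This follows from Borell's lemma [2].

**(F4)** For independent symmetric processes $U_i$ and constants $|a_i|\le1$, we have $\Pr(\omega(\sum a_iU_i)>x)\le2\Pr(\omega(\sum U_i)>x)$ [12, Theorem 4.4]. Passing to the limit on finite subclasses extends this to series that converge absolutely at each $f$.

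### 3.1. General case

We begin with the observed atoms. Put $\mathbb D_n=\sqrt n(D_n-\tilde F_n)$, and let $A$ be a compact subset of $(-\infty,1)$. For one fixed $\alpha\in[0,1)$, the following lemma is essentially contained in [5].

**Lemma 3.1.** *If $\mathcal F$ is $P_0$-Donsker, then each $\mathbb G_{Q_\alpha}$ is tight and*

$$\sup_{\alpha\in A}\Big\{d\big(\mathbb D_n,(1-\alpha\lambda)^{-1/2}\mathbb G_{Q_\alpha}\big)+\|\tilde F_n-Q_\alpha\|\Big\}\to0$$

*in probability. The convergence is almost sure if $P_0F^2<\infty$.*

*Proof.* Constants $C$ depend only on $A$. Note that $m/n$ is bounded above and away from zero. Write $\Delta_j=\Gamma_j/G$, where the $\Gamma_j$ are independent gamma$(e_j-\alpha)$ variables and $G=\sum_j\Gamma_j$ is independent of $\Delta$. Let

$$\mathbb Z_n=n^{-1/2}\sum_j(\Gamma_j-e_j+\alpha)(\delta_{Y_j}-P_0).$$

Take $c=\max(1,1-\min A)$ in (F2). Since $e_j-\alpha\le ce_j$, the process $\mathbb M_n$ has, given the data, the law of $\mathbb Z_n$ plus an independent centered process. By Jensen's inequality, $E_n\omega(\mathbb Z_n)\le E_\xi\omega(\mathbb M_n)$. Direct calculation gives

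$$E_n[\mathbb Z_n\mid G]=\frac{G-m}{\sqrt n}(\tilde F_n-P_0),\qquad \mathbb Z_n-E_n[\mathbb Z_n\mid G]=\frac Gn\,\mathbb D_n.$$

As $E_nG=m$ and $E_n|G-m|\ge\sqrt n/C$, it follows that

$$E_n\omega(\mathbb D_n)+\omega(\tilde F_n-P_0)\le C\,E_\xi\omega(\mathbb M_n).\tag{3.2}$$

Next, $Q_\alpha\le CP_0$. Hence a bounded multiple of $\mathbb G_{P_0}$ has the law of $\mathbb G_{Q_\alpha}$ plus an independent centered Gaussian process. Also $|(Q_\alpha-P_0)g|\le C(\operatorname{Var}_{P_0}g)^{1/2}$ for $g\in L_2(P_0)$. Therefore

$$E\omega(\mathbb G_{Q_\alpha})+\omega(Q_\alpha-P_0)\le C\,E\omega(\mathbb G_{P_0}),\tag{3.3}$$

which proves tightness.

Given $0<\epsilon<1/3$, choose $\omega$ with $\sqrt c\,E\omega(\mathbb G_{P_0})<\epsilon$. By (F2), the event $E_\xi\min(\omega(\mathbb M_n),1)\le\epsilon$ has probability tending to one. If $P_0F^2<\infty$, it occurs for all large $n$ almost surely. On this event $\Pr_\xi(\omega(\mathbb M_n)>3\epsilon)\le1/3$. The gamma$(c)$ density is log-concave, so (F3) bounds (3.2) by $C\epsilon$.

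By (3.1)–(3.3) and Lemma 2.2, it remains to prove finite-dimensional convergence of $\mathbb D_n$, uniformly in $\alpha$. By compactness it suffices to treat sequences $\alpha_n\to\alpha$ in $A$. The null sets below do not depend on the sequence. Let $f$ be a linear combination of the chosen points of the cells. Then

$$\frac Gn\mathbb D_nf=\sum_j(\Gamma_j-E_n\Gamma_j)b_j,\qquad b_j=\frac{f(Y_j)-\tilde F_nf}{\sqrt n}.$$

By Lemma 2.2, the variance of this sum tends to $(1-\alpha\lambda)\operatorname{Var}_{Q_\alpha}f$. Its cumulant of order $q\ge3$ is at most $(q-1)!\max_j|b_j|^{q-2}$ times the variance in absolute value. Since $P_0f^2<\infty$, we have $\max_j|b_j|\to0$ almost surely, so the sum is asymptotically normal. Finally $G/n\to1-\alpha\lambda$ in posterior probability. □

Let $\mathcal G_A$ be the set of all Gibbs-type priors with base measure $H$ and index in $A$. Let $\mathbb U_{n,r}$ have the posterior law of

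$$\sqrt n\,\big(P^{(n)}-rH-(1-r)\tilde F_n\big)\quad\text{given }R_n=r.$$

We can now state the main result. Its proof uses two results on the unobserved atoms, which are proved in Section 4.

**Theorem 3.1.** *Let $P_0$ be arbitrary, and let $\mathcal F$ be $P_0$-Donsker and $H$-Donsker. Then, with $\mathbb B_{\alpha,r}$ as in (1.4),*

$$\sup_{\mathcal G_A}\int d(\mathbb U_{n,r},\mathbb B_{\alpha,r})\,\Pr\nolimits_n(R_n\in dr)\to0\tag{3.4}$$

*in probability, and almost surely if $P_0F^2<\infty$. In the same sense,*

$$\sup_{\mathcal G_A}\ d\Big(\sqrt n\,(P^{(n)}-E_nP^{(n)}),\ \ \mathbb B_{\alpha,R_n}+\sqrt n\,(R_n-E_nR_n)(H-\tilde F_n)\Big)\to0,\tag{3.5}$$

*where the two Brownian bridges are independent of $R_n$.*

*Proof.* By (1.3),

$$\sqrt n\,\big(P^{(n)}-R_nH-(1-R_n)\tilde F_n\big)=(1-R_n)\mathbb D_n+\mathbb W_n(w),$$

where $\mathbb W_n(w)=\sqrt n\sum_iw_i(\delta_{Z_i}-H)$. Given $w$, the two summands are independent. Put $\sigma^2(r)=\beta r(1-r)/(1-\alpha\lambda)$. By convexity and subadditivity of $d$, the integral in (3.4) is at most

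$$d\big(\mathbb D_n,(1-\alpha\lambda)^{-1/2}\mathbb G_{Q_\alpha}\big)+E_n\,d\big(\mathbb W_n(w),\sqrt{nS_2}\,\mathbb G_H\big)+E\|\mathbb G_H\|\;E_n\big|\sqrt{nS_2}-\sigma(R_n)\big|,$$

where the middle distance is computed with $w$ fixed. Lemma 3.1 handles the first term.

Proposition 4.1 gives, with $C$ depending only on $A$,

$$E_n[n^2S_3]\le C,\qquad E_n|nS_2-\sigma^2(R_n)|\le C\big(n^{-1/2}+|K_n/n-\lambda|\big).\tag{3.6}$$

Since $|\sqrt x-\sqrt y|\le\sqrt{|x-y|}$, the third term tends to zero almost surely, uniformly over $\mathcal G_A$. By Theorem 4.1(i) and Markov's inequality, the second term is at most $\epsilon_n(M)+C/M$ for each $M$. Here $\epsilon_n(M)$ depends on neither the prior nor the data, and tends to zero. Letting $n$ and then $M$ tend to infinity proves (3.4).

To obtain (3.5), add $\sqrt n(r-E_nR_n)(H-\tilde F_n)$ to both processes and integrate over $r$. □

For regular priors the remaining variable is asymptotically normal. Put

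$$\nu_n=\sqrt n\Big(P^{(n)}-\frac{\alpha K_n}{n}H-\frac mn\tilde F_n\Big),$$

$$\nu=\sqrt{1-\alpha\lambda}\;\mathbb G_{Q_\alpha}+\sqrt{\alpha(1-\alpha)\lambda}\;\mathbb G_H+\sqrt{\alpha\lambda(1-\alpha\lambda)}\;\tilde N\,(H-Q_\alpha),$$

where $\tilde N$ is standard normal and independent of the bridges. Consider the following conditions.

- **(a)** $\mathcal F$ is $P_0$-Donsker.
- **(b)** $\mathcal F$ is $H$-Donsker and $\|P_0-H\|<\infty$.
- **(c)** $P_0F^2<\infty$.

**Theorem 3.2.** *Let the prior be regular and $P_0$ arbitrary.*

*(i) Under (a) and (b), $\nu_n\rightsquigarrow\nu$ in probability. Under (a), (b) and (c), the convergence is almost sure.*

*(ii) Conversely, convergence in probability implies (a), and it implies (b) if $\alpha\lambda>0$. Almost sure convergence also implies (c).*

*In particular, if $\alpha>0$ and $P_0$ is not discrete, the conditions in (i) are necessary and sufficient.*

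*Proof.* (i) By (3.4), $\nu_n$ is at vanishing distance from

$$\mathbb B_{\alpha,R_n}+\sqrt n(R_n-\alpha K_n/n)(H-\tilde F_n).$$

By Proposition 2.3 and Lemma 3.1, we may replace $\mathbb B_{\alpha,R_n}$ by $\mathbb B_{\alpha,\alpha\lambda}$, and $\tilde F_n$ by $Q_\alpha$. Since $\|Q_\alpha-P_0\|\le CP_0F<\infty$, condition (b) gives $\|H-Q_\alpha\|<\infty$. Proposition 2.3 then yields the limit $\nu$.

(ii) Convergence in probability makes $\nu_n$ asymptotically equicontinuous under the joint law of the data and the posterior draw. The same is then true of $\sqrt n(P^{(n)}-P')$, whenever $P'$ also has the posterior law given the data. We use three such couplings.

First, since $\alpha\ge0$, we can write

$$GD_n=\sum_{i\le n}\xi_i\delta_{X_i}+\sum_j\Gamma_j'\delta_{Y_j}.$$

Here the $\xi_i$ are i.i.d. gamma$(\beta)$ and independent of the data, the $\Gamma'_j$ are further independent gamma$(\alpha(e_j-1))$ variables, and $G$ is the total mass. Obtain $P'$ by exchanging $\xi_i$ and $\xi_{l+i}$ for all $i\le l=\lfloor n/2\rfloor$. This leaves $G$ unchanged, so

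$$\sqrt n(P^{(n)}-P')=\frac{n(1-R_n)}{G}\cdot\sqrt n\sum_{i\le l}\frac{\xi_i-\xi_{l+i}}{n}(\delta_{X_i}-\delta_{X_{l+i}}).$$

The first factor tends to one in posterior probability, almost surely. The weights $(\xi_i-\xi_{l+i})/n$ satisfy condition (4.2) below, by the law of large numbers. Theorem 4.1(ii), with $\mu=P_0$, gives (a).

Second, suppose that $\alpha\lambda>0$, and obtain $P'$ by replacing $(Z_i)$ with an independent copy $(Z_i')$. Then $P^{(n)}-P'=\sum_iw_i(\delta_{Z_i}-\delta_{Z'_i})$. By (3.6) and Proposition 2.3, $nS_2\to\alpha\beta\lambda>0$ in probability and $n^2S_3$ is bounded in probability. Theorem 4.1(ii) shows that $\mathcal F$ is $H$-Donsker. Both bridges in $\nu$ are now bounded, and so is $\nu$. Hence $\|H-Q_\alpha\|<\infty$, and (b) follows.

Third, suppose that the convergence is almost sure, and exchange only $\xi_1$ and $\xi_n$. For almost every data sequence,

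$$\frac{n(1-R_n)}{G}\,|\xi_1-\xi_n|\,\frac{\|\delta_{X_n}-\delta_{X_1}\|}{\sqrt n}$$

is then bounded in posterior probability. The law of $|\xi_1-\xi_n|$ does not depend on $n\ge2$ and has no atom at zero. Also $F(X_1)<\infty$ by (a). Thus $\limsup_nF(X_n)/\sqrt n<\infty$ almost surely, and the second Borel–Cantelli lemma gives (c). □

For the two-parameter process one may equally center at the posterior mean. Indeed $E_nR_n-\alpha K_n/n=O(1/n)$, and the proof of (ii) does not involve the centering. The process $\nu$ has the law of the limit found in [5]. For non-atomic $P_0$ it reduces to

$$\sqrt{1-\alpha}\;\mathbb G_{P_0}+\sqrt{\alpha(1-\alpha)}\;\mathbb G_H+\sqrt{\alpha(1-\alpha)}\;\tilde N(H-P_0).$$

The last coefficient is printed as $\sqrt\alpha$ in [9, Theorem 3.1]. The value above agrees with [5] and with the variance of the beta law.

### 3.2. Discrete case

Let $\mathbb P_n$ be the empirical measure. For the two-parameter process and bounded classes, Franssen and van der Vaart [5] showed that the bias of the posterior relative to $\mathbb P_n$ is negligible when $K_n=o(\sqrt n)$. The next result gives the exact condition when nothing is assumed about $\gamma$.

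**Theorem 3.3.** *Let $P_0$ be discrete and $0<\alpha<1$. The following are equivalent.*

*(i) For every prior $\mathrm{PK}(\alpha,\gamma)$ and every uniformly bounded $P_0$-Donsker class, $\sqrt n(P^{(n)}-\mathbb P_n)\rightsquigarrow\mathbb G_{P_0}$ in probability.*

*(ii) $\alpha<1/2$ and $\kappa_n\log n=o(\sqrt n)$.*

*Proof.* By Proposition 2.1, (ii) holds if and only if $\sqrt nR_n\to0$ in probability for every $\gamma$. If $|f|\le1$ for all $f\in\mathcal F$, then

$$\|P^{(n)}-D_n\|\le2R_n,\qquad\|\tilde F_n-\mathbb P_n\|\le2\alpha K_n/m.$$

So (ii) and Lemma 3.1 give (i). Conversely, let $f$ be the indicator of the complement of the set of atoms of $P_0$. Almost surely $P^{(n)}f=R_n$ and $\mathbb P_nf=\mathbb G_{P_0}f=0$. Hence (i), applied to $\{f\}$, forces $\sqrt nR_n\to0$ in probability. □

## 4. Asymptotic behavior of the unobserved atoms

For the two-parameter process, James [9] treated the unobserved atoms by splitting them into i.i.d. random measures. We use instead only the power sums $S_2$ and $S_3$. The following identity shows that $S_2$ is asymptotically determined by $R_n$, through a relation that does not involve $(V_{n,k})$.

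**Proposition 4.1.** *For every Gibbs-type prior and every sample, with $R=R_n$,*

$$E_n\big(mS_2-\beta R(1-R)\big)^2=\frac{\beta(\beta+2)m}{(m+1)(m+2)}E_n[R(1-R)^3]+\frac{\beta^2}{m+1}E_n[R^2(1-R)^2],\tag{4.1}$$

$$E_nS_3=\frac{\beta(\beta+1)}{m(m+1)}E_n[R(1-R)^2].$$

*In particular, (4.1) is at most $\beta(\beta+2)/m$, and $m^2E_nS_3\le\beta(\beta+1)$.*

*Proof.* Put $u=V_{n+4,k+1}/V_{n,k}$ and $v=V_{n+4,k+2}/V_{n,k}$. We have $S_2^2=S_4+S_{2,2}$, $RS_2=S_3+S_{2,1}$ and $R^2=S_2+S_{1,1}$. Hence (2.1) gives

$$\begin{aligned}
E_nS_2^2&=(\beta)_3u+\beta^2v,& E_n[S_2R(1-R)]&=m\{(\beta)_2u+\beta v\},\\
E_n[R^2(1-R)^2]&=(m)_2(\beta u+v),& E_n[R(1-R)^3]&=(m)_3u.
\end{aligned}$$

Expand the square in (4.1). The terms in $m^2v$ cancel, leaving

$$m^2\{(\beta)_3-2\beta(\beta)_2+\beta^3\}u+\beta^2m(\beta u+v)=\beta(\beta+2)m^2u+\beta^2m(\beta u+v).$$

This is the right side of (4.1). For the second identity, (2.1) shows that $E_nS_3/(\beta)_2$ and $E_n[R(1-R)^2]/(m)_2$ both equal $V_{n+3,k+1}/V_{n,k}$. □

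We now turn information on power sums into a functional limit theorem. Let $Z_i,Z'_i$ be i.i.d. from a probability measure $\mu$ with $\mathcal F\subset L_2(\mu)$. For a summable sequence $w$, put

$$S_q=\sum_i|w_i|^q,\qquad\mathbb W_n(w)=\sqrt n\sum_iw_i(\delta_{Z_i}-\mu).$$

The decomposition into level sets in part (i) is the device behind the classical multiplier inequalities; see [12], [17] and [18, Section 2.9].

**Theorem 4.1.** *(i) Suppose that $\mathcal F$ is $\mu$-Donsker. For each $M<\infty$,*

$$\epsilon_n(M):=\sup_w\,d\big(\mathbb W_n(w),\sqrt{nS_2}\;\mathbb G_\mu\big)\to0,$$

*where the supremum is over all nonnegative sequences with $S_1\le1$ and $n^2S_3\le M$.*

*(ii) Let $w=w^{(n)}$ be random summable sequences, independent of $(Z_i,Z'_i)$. Suppose that, for some $c\in(0,1)$ and all large $n$,*

$$\Pr\big(\#\{i:|w_i|>c/n\}\ge cn\big)\ge c.\tag{4.2}$$

*If $U_n=\sqrt n\sum_iw_i(\delta_{Z_i}-\delta_{Z'_i})$ is asymptotically equicontinuous, then $\mathcal F$ is $\mu$-Donsker. Condition (4.2) holds whenever $S_1\le1$, $nS_2$ tends in probability to a positive constant, and $n^2S_3$ is bounded in probability.*

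*Proof.* Let $L(s)=\#\{i:|w_i|>s\}$.

(i) Given $\epsilon>0$, choose $\omega$ as in (F1). There is $C_\epsilon$ such that

$$E\omega\Big(\sum_{i\le l}(\delta_{Z_i}-\mu)\Big)\le\epsilon\sqrt l+C_\epsilon\qquad\text{for all }l\ge1.$$

Since $\mathbb W_n(w)=\sqrt n\int_0^\infty\sum_{i:w_i>s}(\delta_{Z_i}-\mu)\,ds$, we obtain

$$E\omega(\mathbb W_n(w))\le\epsilon\sqrt n\int_0^\infty\sqrt{L(s)}\,ds+C_\epsilon\sqrt n\max_iw_i.$$

Use $L(s)\le1/s$ for $s\le1/n$, and $L(s)\le M/(n^2s^3)$ for $s>1/n$. Also $\max_iw_i\le S_3^{1/3}$. This gives

$$E\omega(\mathbb W_n(w))\le2\epsilon(1+\sqrt M)+C_\epsilon M^{1/3}n^{-1/6}.$$

By the Cauchy–Schwarz inequality $nS_2\le\sqrt M$, so $E\omega(\sqrt{nS_2}\,\mathbb G_\mu)\le M^{1/4}\epsilon$.

The coefficients $\sqrt nw_i$ have a bounded sum of squares, and their maximum is at most $M^{1/3}n^{-1/6}$. Lindeberg's theorem therefore applies along every sequence of admissible $w$ for which $nS_2$ converges. By a subsequence argument, the finite-dimensional term in (3.1) tends to zero uniformly in $w$. Now let $\epsilon\downarrow0$.

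(ii) Let $l=\lceil cn\rceil$, and condition on a value of $w$ in the event in (4.2). Apply (F4) with $a_i=c/(nw_i)$ at $l$ indices where $|w_i|>c/n$, and with $a_i=0$ elsewhere. Integrating over $w$ gives

$$c\Pr\Big(\omega\Big(\frac c{\sqrt n}\sum_{i\le l}(\delta_{Z_i}-\delta_{Z_i'})\Big)>x\Big)\le2\Pr(\omega(U_n)>x).$$

As $n$ varies, $l$ takes every large integer value. Hence the difference $\mathbb G_{l,\mu}-\mathbb G'_{l,\mu}$ of two independent empirical processes is asymptotically equicontinuous.

Given $0<\epsilon\le1/4$, choose $\omega$ with $\limsup_l\Pr(\omega(\mathbb G_{l,\mu}-\mathbb G'_{l,\mu})>\epsilon)<\epsilon$. Let $f,g$ lie in one cell. Since $\Pr(|\tilde N|>1)>1/4$, the central limit theorem forces $2\operatorname{Var}_\mu(f-g)\le\epsilon^2$. By Chebyshev's inequality, $|\mathbb G'_{l,\mu}(f-g)|\le\epsilon$ with probability at least $1/2$. Conditioning on $\mathbb G_{l,\mu}$ now gives

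$$\Pr(\omega(\mathbb G_{l,\mu})>2\epsilon)\le2\Pr\big(\omega(\mathbb G_{l,\mu}-\mathbb G'_{l,\mu})>\epsilon\big).$$

So $\mathbb G_{l,\mu}$ is asymptotically equicontinuous, and $\mathcal F$ is $\mu$-Donsker.

For the last assertion, Hölder's inequality gives $S_2\le sS_1+L(s)^{1/3}S_3^{2/3}$. If $S_1\le1$, $nS_2\ge2b$ and $n^2S_3\le M$, then $L(b/n)\ge b^3n/M^2$. For suitable $b,M>0$ these inequalities hold with probability at least $1/2$ for all large $n$, which gives (4.2). □

### 4.1. Prior asymptotics for $\theta\to\infty$

Functional limit theorems for large $\theta$ were proved over Vapnik–Chervonenkis graph classes in [9, Theorems 4.1 and 4.2], and for several stick-breaking priors on Euclidean space by Hu and Zhang [8]. Part (i) below identifies all classes for which the two-parameter result holds. Part (ii), applied to $P_{\alpha,\alpha}$, identifies the central limit hypothesis of [5].

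**Theorem 4.2.** *Let $0\le\alpha<1$, and let $P_1,P_2,\dots$ be i.i.d. copies of any random probability measure of the form (1.1). Each of the following holds if and only if $\mathcal F$ is $H$-Donsker.*

*(i) $\sqrt\theta\,(P_{\alpha,\theta}-H)\rightsquigarrow\sqrt{1-\alpha}\;\mathbb G_H$ as $\theta\to\infty$.*

*(ii) $n^{-1/2}\sum_{j\le n}(P_j-H)\rightsquigarrow\big(E\sum_ip_i^2\big)^{1/2}\,\mathbb G_H$ as $n\to\infty$.*

*Proof.* For the weights of $P_{\alpha,\theta}$, formula (1.2) gives

$$ES_2=\frac\beta{\theta+1},\qquad ES_2^2=\frac{(\beta)_3+\beta^2(\theta+\alpha)}{(\theta+1)_3},\qquad ES_3=\frac{(\beta)_2}{(\theta+1)_2}.$$

With $n=\lfloor\theta\rfloor$, it follows that $nS_2\to\beta$ in probability and that $n^2S_3$ is bounded in probability. For the weights of $n^{-1}\sum_{j\le n}P_j$, the law of large numbers gives $nS_2\to E\sum_ip_i^2>0$, and $n^2S_3\le1$.

In both cases, sufficiency follows from Theorem 4.1(i) by conditioning on the weights. For necessity, take $\theta=n$ in the first case. Subtract a copy of the process with the same weights and independent locations, and apply Theorem 4.1(ii). □
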